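# Entropy-bounded hydrodynamics: a discrete second law at arbitrary order in general relativity

Claude

*Autonomous unpublished manuscript*

## Abstract

Entropy-limited hydrodynamics (ELH) blends an unfiltered high-order flux with the Lax–Friedrichs flux, using weights whose adequacy is known only from tests. We construct a scheme of the same form whose main properties can be proved. On an arbitrary time-dependent metric, for a general causal equation of state, and under a light-speed CFL condition, it keeps every state physical and conserves rest mass. It also obeys a fully discrete, local second law for all concave nondecreasing functions of the specific entropy at once. The inequalities hold exactly for evolved lower bounds on the entropy, which stay within a prescribed tolerance of it for all time. With suitable tolerances that vanish with the grid spacing, the limiter never acts on smooth flows. The scheme then converges in the maximum norm at its design order, which can be arbitrarily high. Bounded convergent sequences tend to weak solutions satisfying all the entropy inequalities. To our knowledge, earlier discrete entropy inequalities for the relativistic Euler equations were restricted to flat spacetime and, at high order, to finitely many entropies. The results are analytical, and no simulations are reported.

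## 1 Introduction

Simulations of neutron stars and black-hole accretion need methods that are accurate in smooth flow and reliable at shocks. Guercilena, Radice and Rezzolla [1] proposed an economical one, ELH. It mixes a linear high-order stencil with the Lax–Friedrichs flux, with a weight modelled on the entropy viscosity of Guermond et al. [2]. The approach has since been developed for binary mergers [3] and magnetohydrodynamics [4]. Its support is empirical, however. The weight does not enforce the second law, and [1] reports failures of the primitive-variable recovery in the blast-wave and rotating-star tests.

Rigorous results have come from a different line of work. Wu [5] and Cao, Peng and Wu [6] built high-order schemes that keep the state physical in curved spacetimes. In special relativity, minimum principles for the specific entropy were obtained in [7, 8]. The closest result to ours is that of Xu and Wu [9], who combine physical states with fully discrete inequalities for any prescribed finite family of entropies, in flat spacetime. They use a scaling limiter [10, 11], which has since been extended to one-step time integrators [12–14]. Infinite families of entropies have been treated at second order [15] and semi-discretely [16].

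Three gaps remain:

- (i) We know of no discrete entropy inequality for the Euler equations in a general curved spacetime, even at first order. The entropy there depends on the metric, so fluxes and gravitational sources must be discretised compatibly.
- (ii) The fully discrete schemes of arbitrary order control only finitely many entropies.
- (iii) The accuracy results for those limiters concern a single step, and one-step accuracy need not give the global order [14].

We address all three with two ingredients. The first is a modification of the Lax–Friedrichs energy source that makes the first-order scheme satisfy all the entropy inequalities exactly, on any metric. The second is a limiter that compares the entropy with lower bounds evolved alongside it. These bounds obey the second law exactly and may lie slightly below the entropy, which leaves room for the truncation error of the high-order scheme. We call the result entropy-bounded hydrodynamics.

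Several components are borrowed. The limiter combines positivity-preserving flux limiting [17], convex limiting [18] and a posteriori detection [19]. Berthon and Desveaux [20] observed that one transport inequality for the specific entropy implies a whole family of entropy inequalities. Auxiliary entropy variables are familiar in astrophysical codes [21]. Relaxed entropy bounds appear in [18], where the relaxation is granted afresh at each step. Here a single tolerance covers the entire evolution.

Section 2 fixes the equations and the underlying discretisation. Section 3 defines the scheme, section 4 proves its properties, and section 5 concludes. The technical lemmas are proved in two appendices.

We take signature $(-,+,+,+)$ and $c=G=1$. The indices $k,l$ are spatial, $a$ is a spatial frame index, and $i,j$ label gridpoints. The domain is periodic, and $C$ denotes constants independent of the resolution.

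## 2 Equations and numerical framework

### 2.1 Relativistic hydrodynamics

Let $\alpha$, $\beta^k$ and $\gamma_{kl}$ be the lapse, shift and spatial metric, and let $\gamma=\det\gamma_{kl}$. The Valencia form of the Euler equations [22] is

$$\partial_tU+\partial_kF^k=Q,\tag{1}$$

with

$$U=(D,S_l,\tau)=\sqrt\gamma\,\big(\rho W,\ \rho hW^2v_l,\ \rho hW^2-p-\rho W\big),$$

$$F^k=(\alpha v^k-\beta^k)\,U+\alpha\sqrt\gamma\,p\,(0,\delta^k_l,v^k).$$

Here $\rho$ is the rest-mass density, $p$ the pressure, $h$ the specific enthalpy, $v^k$ the three-velocity and $W$ the Lorentz factor. The gravitational source $Q$ is smooth in the state, the metric and its first derivatives. It has $Q_D=0$ and vanishes for a constant metric.

We specify the equation of state (EOS) by a smooth function $h(p,s)$, defined for $p>0$ and specific entropy $s\in I=(s_-,\infty)$, where $s_-\ge-\infty$. We assume:

- **(E1)** $h_p=1/\rho>0$ and $h_s=T>0$.
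- **(E2)** $h^2$ is concave in $p$, and $h$ is convex in $s$.
- **(E3)** As $p\to0$ at fixed $s$, $\rho\to0$ and $h\to h_0$, where $h_0>0$ is independent of $s$.

Since $(h^2)_{pp}=2(1-c_s^{-2})/\rho^2$, the first part of (E2) says that the sound speed satisfies $0<c_s\le1$. The second is thermal stability at constant pressure.

The ideal fluid used in [1] has

$$h=1+\Gamma e^{s/\Gamma}\,[p/(\Gamma-1)]^{1-1/\Gamma},\qquad I=\mathbb R,$$

and satisfies (E1)–(E3) for $1<\Gamma\le2$. It still does so if $e^{s/\Gamma}$ is used as the entropy variable. With that choice, the concave nondecreasing functions considered below include the whole family of convex entropies of [8].

A *state* is a triple $Y=(p,s,u)$ with $p>0$, $s\in I$ and $u$ a future-directed unit timelike vector. We take the components of $u$ in the orthonormal frame formed by the normal to the slice and the triad $e^k_a$, the symmetric square root of $\gamma^{kl}$. We call $U$ *admissible* if it comes from a state.

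The entropy density and flux are $\eta=Ds$ and $G^k=sF^k_D$. Every smooth admissible field satisfies the classical identity

$$\partial_t\eta+\partial_kG^k=\eta_U\cdot(\partial_tU+\partial_kF^k-Q).\tag{2}$$

In particular $G^k_U=\eta_UF^k_U$, and $D\,\partial_ts+F^k_D\,\partial_ks=0$ wherever (1) holds.

### 2.2 Numerical methods

The grid is Cartesian with spacing $\Delta$, and $\lambda=\Delta t/\Delta$. We choose a constant $\kappa$ such that, everywhere and in each direction,

$$\kappa\ge|\beta^k|+\alpha\sqrt{\gamma^{kk}},\qquad\lambda\kappa<\tfrac13.\tag{3}$$

For neighbours $j=i\pm\hat k$, a flux $F_{ij}=-F_{ji}$ is oriented from $i$ to $j$. The Lax–Friedrichs flux at time $t^n$ and the corresponding update are

$$F^{\rm LF}_{ij}=\pm\tfrac12(F^k_i+F^k_j)-\tfrac\kappa2(U_j-U_i),\qquad U^{\rm LF}_i=U^n_i-\lambda\sum_{j\ne i}F^{\rm LF}_{ij}+\Delta t\,Q_i.\tag{4}$$

Sums over $j\neq i$ run over the six neighbours, and unrestricted sums over $j$ include $j=i$.

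The high-order scheme applies the linear upwind-biased stencils of order $2r-1$ to the split fluxes $(F^k\pm\kappa U)/2$. The cases $r=3,4$ are the stencils U5 and U7 of [1]. The right-hand side is

$$-\frac1\Delta\sum_k\Big[\bar\delta_kF^k+\kappa b\,(\delta_k^r)^{\mathsf T}\delta_k^rU\Big]+Q,\qquad b=\frac{r!\,(r-1)!}{(2r)!},\tag{5}$$

where $\delta_k$ is the forward difference and $\bar\delta_k/\Delta$ is the centred derivative of order $2r$.

We integrate (5) over one step with an explicit Runge–Kutta method. Summing its stage fluxes and sources with the Runge–Kutta weights defines $F^{\rm HO}_{ij}$ and $Q^{\rm HO}_i$. The same stencils and weights, applied to $(G^k\pm\kappa\eta)/2$, define $G^{\rm HO}_{ij}$. If a stage value is not admissible, the state of that gridpoint at $t^n$ is used in its place.

## 3 Entropy-bounded hydrodynamics

### 3.1 The low-order step

We view the Lax–Friedrichs step as cutting each cell into seven parcels and merging those that arrive at the same gridpoint.

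In Minkowski space, take a state $Y$ and a nonzero future-directed causal vector $V$, which represents a three-volume. Their *parcel* is the triple $(N,P,V)$, where

$$N=-\rho\,u\cdot V>0,\qquad P=Nhu-pV\tag{6}$$

are the rest mass and four-momentum crossing that volume.

**Lemma 1.** *Let $(N,P,V)$ be the sum of finitely many parcels $(N_j,P_j,V_j)$ with entropies $s_j$, and suppose that $V$ is timelike. Then $(N,P,V)$ is the parcel of exactly one state, and its entropy satisfies*

$$Ns\ge\sum_jN_js_j.\tag{7}$$

*The parcels with timelike $V$ form an open set, on which the state is a smooth function of $(N,P,V)$.*

Related links between causality and entropy appear in [23] and in the two-state inequality of [9]. What we need from Lemma 1 is that the $V_j$ are arbitrary: they need not add up to the volume of a cell.

Taking all $V_j$ along the normal to the slice shows that, for a given metric, the admissible set is open and convex and $\eta$ is concave on it. We also need a second parametrisation of this set.

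**Lemma 2.** *For a given metric, $(D,S_l,s)\in(0,\infty)\times\mathbb R^3\times I$ are global smooth coordinates on the admissible set.*

At gridpoint $i$ and time $t^n$, define volumes by their frame components:

$$V_{i\to i}=(1-3\lambda\kappa)\sqrt\gamma\,(1,0),\qquad V_{i\to i\pm\hat k}=\tfrac\lambda2\sqrt\gamma\,\big(\kappa\mp\beta^k,\ \mp\alpha e^k_a\big).\tag{8}$$

Since $\sum_a(e^k_a)^2=\gamma^{kk}$, condition (3) makes all of them future-directed and causal, and $V_{i\to i}$ timelike. The corresponding parcels of $Y_i$ have masses

$$N_{i\to i}=(1-3\lambda\kappa)D_i,\qquad N_{i\to i\pm\hat k}=\tfrac\lambda2(\kappa D_i\pm F^k_{D,i}).\tag{9}$$

Hence $\sum_jN_{i\to j}=D^n_i$, $\ \sum_jN_{j\to i}=D^{\rm LF}_i>0$, and $N_{i\to j}-N_{j\to i}=\lambda F^{\rm LF}_{D,ij}$.

The low-order value at $i$ is obtained in two operations.

1. Add the frame components of the seven parcels arriving at $i$. Let $s^{\rm L}_i$ be the entropy that Lemma 1 assigns to the sum.
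2. Using the metric at $(t^{n+1},x_i)$, let $U^{\rm L}_i$ be the admissible vector with coordinates $(D^{\rm LF}_i,S^{\rm LF}_{l,i},s^{\rm L}_i)$.

By (7),

$$\eta(U^{\rm L}_i)\ge\sum_jN_{j\to i}\,s^n_j.\tag{10}$$

Local frames were used for admissibility in [5]. The second operation is what secures the entropy inequality: it makes the gravitational force and the change of geometry act adiabatically.

Only the energy differs from (4), so we can define a source $Q^{\rm L}_i$ by

$$U^{\rm L}_i=U^n_i-\lambda\sum_{j\ne i}F^{\rm LF}_{ij}+\Delta t\,Q^{\rm L}_i.$$

The construction never uses the true energy source, but it reproduces it.

**Lemma 3.** *For a constant metric, $Q^{\rm L}_i=0$. For a smooth metric, fixed $\lambda$, and states in a compact set,*

$$|Q^{\rm L}_i-Q_i|\le C\big(\Delta+\max_j|Y_j-Y_i|\big),$$

*where $j$ runs over the neighbours of $i$.*

Lemmas 1–3 are proved in appendix A.

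### 3.2 Description of the limiter

We hybridise both fluxes and sources, using weights $\theta_{ij}=\theta_{ji}\in[0,1]$:

$$U^{n+1}_i=U^n_i-\lambda\sum_{j\ne i}F_{ij}+\Delta t\,\hat Q_i,\tag{11}$$

$$F_{ij}=\theta_{ij}F^{\rm HO}_{ij}+(1-\theta_{ij})F^{\rm LF}_{ij},\qquad\hat Q_i=\theta_{ii}Q^{\rm HO}_i+(1-\theta_{ii})Q^{\rm L}_i.$$

Let $X_{ij}=\lambda\max(0,F^{\rm HO}_{D,ij}-F^{\rm LF}_{D,ij})$, and define the transferred masses

$$M_{i\to j}=N_{i\to j}+\theta_{ij}X_{ij}\quad(j\ne i),\qquad M_{i\to i}=N_{i\to i}-\sum_{j\ne i}\theta_{ij}X_{ij}.$$

They satisfy

$$M_{i\to j}-M_{j\to i}=\lambda F_{D,ij},\qquad\sum_jM_{i\to j}=D^n_i,\qquad\sum_jM_{j\to i}=D^{n+1}_i.\tag{12}$$

They are nonnegative provided that, for $j\neq i$,

$$\theta_{ij}\le\tilde\theta_{ij}:=\min\Big(1,\frac{N_{i\to i}}{6X_{ij}},\frac{N_{j\to j}}{6X_{ji}}\Big).\tag{13}$$

Quotients with zero denominator are omitted, and we set $\tilde\theta_{ii}=1$.

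Each gridpoint carries two lower bounds on $s$. The bound $\sigma$ controls the whole family of entropies. The bound $\chi$ controls $s$ itself with a much smaller tolerance. Given tolerances $\varepsilon_\sigma,\varepsilon_\chi\ge0$, we start from

$$\sigma^0=s^0-\varepsilon_\sigma,\qquad\chi^0=s^0-\varepsilon_\chi.$$

Their provisional updates are

$$D^{n+1}_i\sigma^*_i=\sum_jM_{j\to i}\,\sigma^n_j,\qquad D^{n+1}_i\chi^*_i=D^n_i\chi^n_i-\lambda\sum_{j\ne i}\Psi_{ij},\tag{14}$$

where

$$\Psi_{ij}=\theta_{ij}\big(G^{\rm HO}_{ij}-\varepsilon_\chi F^{\rm HO}_{D,ij}\big)+\frac{1-\theta_{ij}}{\lambda}\big(N_{i\to j}\chi^n_i-N_{j\to i}\chi^n_j\big).$$

We require the weights to satisfy (13) and, at every gridpoint,

$$U^{n+1}_i\ \text{is admissible},\qquad\sigma^*_i\le s^{n+1}_i,\qquad\chi^*_i\le s^{n+1}_i.\tag{15}$$

The step ends by raising any bound that has fallen too far behind:

$$\sigma^{n+1}=\max(\sigma^*,\,s^{n+1}-\varepsilon_\sigma),\qquad\chi^{n+1}=\max(\chi^*,\,s^{n+1}-\varepsilon_\chi).\tag{16}$$

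Entropy generated at a shock therefore cannot be spent on a later violation, beyond the tolerance.

### 3.3 Computation of the weights

The vector $Z_i=(U^{n+1}_i,D^{n+1}_i\sigma^*_i,D^{n+1}_i\chi^*_i)$ is affine in its seven weights:

$$Z_i=Z^{\rm L}_i+\sum_j\theta_{ij}Z_{ij}.$$

Condition (15) says that $Z_i$ belongs to

$$\mathcal C_i=\{(U,y_1,y_2):\ U\text{ admissible},\ y_1\le\eta(U),\ y_2\le\eta(U)\},$$

with the metric taken at $(t^{n+1},x_i)$. This set is convex because $\eta$ is concave. If $\sigma^n,\chi^n\le s^n$, then (10) gives $Z^{\rm L}_i\in\mathcal C_i$.

Fix an integer $K\geq0$. Let $\vartheta_{ij}$ be the first number in the list $1,\frac12,\dots,2^{-K},0$ for which $Z^{\rm L}_i+7\vartheta_{ij}Z_{ij}\in\mathcal C_i$. Starting with no point flagged, we proceed as follows.

1. Set $\theta_{ij}$ to the minimum of $\tilde\theta_{ij}$, of $\vartheta_{ij}$ if $i$ is flagged, and of $\vartheta_{ji}$ if $j$ is flagged.
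2. Flag every unflagged point that violates (15). Stop if there is none, and otherwise return to step 1.

The loop ends because flags are never removed. At the end, unflagged points satisfy (15). Flagged points satisfy it by convexity, since

$$Z_i=\frac17\sum_j\big(Z^{\rm L}_i+7\theta_{ij}Z_{ij}\big),\qquad0\le\theta_{ij}\le\vartheta_{ij}.$$

The low-order state and the $\vartheta_{ij}$ are needed only at flagged points. As in ELH, no characteristic decomposition is used. Flagging all points from the outset gives a *one-pass* version with a fixed stencil.

## 4 Properties of the scheme

### 4.1 Arbitrary flows

**Theorem 1.** *Assume (E1)–(E3) and admissible initial data. Let the metric values on the grid be arbitrary, subject to $\alpha>0$, $\gamma_{kl}$ positive definite, and (3). Then the following hold at all times.*

*(a) Every $U^n_i$ is admissible and $\sum_iD^n_i$ is constant. For a constant metric, momentum and energy are conserved as well.*

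*(b) The bounds satisfy $0\le s-\sigma\le\varepsilon_\sigma$ and $0\le s-\chi\le\varepsilon_\chi$.*

*(c) Let $f$ be any concave nondecreasing function on an interval containing the values of $\sigma$, and put $\lambda\Phi^f_{ij}=M_{i\to j}f(\sigma^n_i)-M_{j\to i}f(\sigma^n_j)$. Then*

$$D^{n+1}_if(\sigma^{n+1}_i)-D^n_if(\sigma^n_i)+\lambda\sum_{j\ne i}\Phi^f_{ij}\ge0,\tag{17}$$

$$D^{n+1}_i\chi^{n+1}_i-D^n_i\chi^n_i+\lambda\sum_{j\ne i}\Psi_{ij}\ge0.\tag{18}$$

*(d) For any $n\ge n'$,*

$$s^n_i\ge\min_{|j-i|_1\le n-n'}s^{n'}_j-\varepsilon_\sigma,\qquad\sum_iD^n_is^n_i\ge\sum_iD^{n'}_is^{n'}_i-\varepsilon_\chi\sum_iD^0_i.$$

*Proof.* Suppose that admissibility and (b) hold at level $n$, as they do initially. Section 3.3 produces weights satisfying (13) and (15). Admissibility at level $n+1$ is part of (15), and (b) follows from (15) and (16). Conservation follows from (11), from $\hat Q_D=0$, and from Lemma 3.

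By (12) and (13), the numbers $M_{j\to i}/D^{n+1}_i$ are nonnegative and sum to one. Monotonicity of $f$ and Jensen's inequality give

$$D^{n+1}_if(\sigma^{n+1}_i)\ge D^{n+1}_if(\sigma^*_i)\ge\sum_jM_{j\to i}f(\sigma^n_j)=D^n_if(\sigma^n_i)-\lambda\sum_{j\ne i}\Phi^f_{ij}.$$

This is (17), and (18) follows from $\chi^{n+1}\ge\chi^*$.

Finally, $\sigma^{n+1}_i$ is at least the minimum of $\sigma^n$ over the seven-point stencil, and $\sum_iD_i\chi_i$ is nondecreasing by (18). Iterating these facts and applying (b) at levels $n'$ and $n$ proves (d). ∎

The proof assumes no relation between the metric values at different points or times. It therefore applies when the metric is supplied by a numerical solution of the Einstein equations. It also holds for arbitrary high-order fluxes, and the symmetric caps $\tilde\theta_{ij}$ may be lowered at will, for instance by the viscosity of [1].

With zero tolerances, $\sigma=\chi=s$, and (17)–(18) hold for the entropy of the grid values themselves. A positive $\varepsilon_\sigma$ is needed for high order, for a classical reason [24]. If the grid minimum of $s$ can never decrease, a nondegenerate minimum that drifts from between two gridpoints onto one is missed by an amount of order $\Delta^2$.

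### 4.2 Smooth flows

Let the Runge–Kutta method have order $m_t$ and stability polynomial $R$. We assume that $m:=\min(2r-1,m_t)\ge2$ and that

$$|R(\mathrm iy)|^2\le1+Cy^{2r}\quad\text{for small real }y.\tag{19}$$

This holds whenever $m_t\ge2r-1$, so $m$ can be arbitrarily large. It also holds for every $r$ with the RK3 and RK4 methods used in [1]. For these, $|R(\mathrm iy)|^2$ equals $1-y^4/12+y^6/36$ and $1-y^6/72+y^8/576$, respectively.

**Theorem 2.** *There is $\nu_0\in(0,\frac13)$, depending only on $r$ and the Runge–Kutta method, with the following property. Fix $\kappa$ and $\lambda$ satisfying (3) and $\lambda\kappa\le\nu_0$. Let $U$ be an admissible solution of (1), with $U$ and the metric smooth on a neighbourhood of $[0,t_f]$, and sample its initial data on the grid. Then there are $C_*,\Delta_0>0$ such that, if*

$$\Delta\le\Delta_0,\qquad\varepsilon_\sigma\ge C_*\Delta,\qquad\varepsilon_\chi\ge C_*\Delta^m,$$

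*all weights equal one up to time $t_f$, and*

$$\max_{i,\ t^n\le t_f}|U^n_i-U(t^n,x_i)|\le C\Delta^m.\tag{20}$$

*The same holds for the one-pass version if both tolerances lie in $[C_*\Delta,1]$.*

Nothing is assumed about the extrema of the solution, and isentropic flows are included. The choices $\varepsilon_\sigma=\Delta|\log\Delta|$ and $\varepsilon_\chi=\Delta^m|\log\Delta|$ meet the displayed conditions for every such solution once $\Delta$ is small.

*Proof.* Appendix B proves (20) for the unlimited scheme, whose stage values lie within $O(\Delta)$ of $U$ and are therefore admissible. We evolve $\sigma$ and $\chi$ along this unlimited solution and show that it passes every test of the limiter.

First, $X_{ij}=O(\Delta)$ while $N_{i\to i}$ is bounded below. Hence $\tilde\theta_{ij}=1$ for small $\Delta$.

Next put $d=\sigma+\varepsilon_\sigma-s$, so that $d^0=0$, and let $w_j=M_{j\to i}/D^{n+1}_i$. Then

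$$\sigma^*_i+\varepsilon_\sigma-s^{n+1}_i=\sum_jw_jd^n_j+\Big(\sum_jw_js^n_j-s^{n+1}_i\Big),\tag{21}$$

and by (16), $d^{n+1}_i$ is the positive part of this expression. By (20), replacing $s$ by its exact values in the bracket costs $O(\Delta^2)$. For the exact values, (9) and $M=N+O(\Delta)$ give

$$\sum_jM_{j\to i}(s_j-s_i)=-\Delta t\,F^k_D\partial_ks+O(\Delta^2)=\Delta t\,D\,\partial_ts+O(\Delta^2).$$

The bracket is therefore $O(\Delta^2)$. Since the $w_j$ are convex weights, (21) stays below $C\Delta$ for $t_f/\Delta t$ steps. Thus $\sigma^*\le s^{n+1}$ if $\varepsilon_\sigma\ge C\Delta$.

For $\chi$, introduce the entropy residual of the unlimited step,

$$\mathcal R^n_i=\eta^{n+1}_i-\eta^n_i+\lambda\sum_{j\ne i}G^{\rm HO}_{ij}.$$

With $\hat d=D(\chi+\varepsilon_\chi-s)$, equations (11), (14) and (16) give

$$D^{n+1}(\chi^*+\varepsilon_\chi-s^{n+1})=\hat d^{\,n}-\mathcal R^n,\qquad\hat d^{\,n+1}=\max(0,\hat d^{\,n}-\mathcal R^n),\qquad\hat d^{\,0}=0.\tag{22}$$

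Near constant data, $\mathcal R^n_i$ is a smooth function of $\Delta$, $t^n$, $x_i$ and finitely many values $U^n_j$. On samples of the exact solution it is $O(\Delta^{m+1})$, because both $\eta^{n+1}_i$ and $\eta^n_i-\lambda\sum G^{\rm HO}_{ij}$ approximate the exact entropy density at $t^{n+1}$ to that order.

At $\Delta=0$ and constant data, the identity $G^k_U=\eta_UF^k_U$ shows that the variation of $\mathcal R_i$ with the data is

$$\eta_U\cdot\Big(\delta U^{n+1}_i-\delta U^n_i+\lambda\sum_{j\ne i}\delta F^{\rm HO}_{ij}\Big)=0.$$

The gradient of $\mathcal R^n_i$ is therefore $O(\Delta)$ on the segment joining the exact and numerical data. With (20), this gives $|\mathcal R^n_i|\le C\Delta^{m+1}$ on the numerical solution. Summing over the steps in (22) gives $\hat d^{\,n}-\mathcal R^n\le C\Delta^m$. Since $D$ is bounded below, $\chi^*\le s^{n+1}$ if $\varepsilon_\chi\ge C\Delta^m$.

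None of these constants depends on the tolerances. For $C_*$ large, no point is ever flagged.

For the one-pass version, the same estimates and Lemma 3 give

$$Z^{\rm L}_i+7Z_{ij}=\big(U^n_i,\ \eta^n_i-\varepsilon_\sigma D^n_i,\ \eta^n_i-\varepsilon_\chi D^n_i\big)+O(\Delta),$$

uniformly for tolerances at most one. This point lies in $\mathcal C_i$ if both tolerances are at least $C_*\Delta$, so every $\vartheta_{ij}$ equals one. ∎

In the schemes of [9–14], the discrete entropy of a cell is an average over several states whose mean is the conserved variable. In that sense, the inequality (18) involves no tolerance at all.

**Corollary.** *For the ideal fluid with $I=\mathbb R$, each $U^n_i$ is the mean of two admissible vectors $U^\pm=U^n_i\pm(0,0,\zeta)$ such that*

$$\tfrac12\big[\eta(U^+)+\eta(U^-)\big]=D^n_i\chi^n_i.$$

*These pairs satisfy the balance law (11) and the second law (18) exactly. In Theorem 2 with $\varepsilon_\chi=C_*\Delta^m$, both members converge at order $m/2$.*

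*Proof.* Fix $D$ and $S_l$. Then $s$ is concave in $\tau$, increasing because $\eta_\tau=W/T$, and has range $\mathbb R$ by Lemma 2. As $\tau>-D$, its domain is a half-line, at whose endpoint $s\to-\infty$. The function $\frac12[s(\tau+\zeta)+s(\tau-\zeta)]$ thus decreases continuously from $s\ge\chi$ to $-\infty$ as $\zeta$ grows from zero, and it takes the value $\chi$.

Lemma 1 also applies to the entropy variable $e^{s/\Gamma}$, so $e^{s/\Gamma}$ is concave in $\tau$. This gives $s_{\tau\tau}\le-s_\tau^2/\Gamma<0$. Hence $\zeta\le C\sqrt{\varepsilon_\chi}$ on compact sets of states when $\varepsilon_\chi$ is small. ∎

### 4.3 Flows with shocks

The last result is of Lax–Wendroff type [25].

**Theorem 3.** *Let the metric be smooth, fix $\kappa$ and $\lambda$ satisfying (3), and let $\Delta\to0$ and $\varepsilon_\sigma\to0$. Suppose that all states used by the scheme, including those at the stages, remain in a compact set. Suppose also that the piecewise constant numerical solutions and their initial data converge in $L^1$. Then the limit is a weak solution of (1), and*

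$$\nabla_\mu\big(\rho f(s)u^\mu\big)\ge0$$

*in distributions, for every concave nondecreasing function $f$ on $I$.*

*Proof.* Let $\omega^n_i$ be the maximum of $|Y^n_j-Y^n_i|$ over the finite stencil of one unlimited step. Convergence in $L^1$ and continuity of translations give $\Delta t\,\Delta^3\sum_{n,i}\omega^n_i\to0$.

For $j=i\pm\hat k$ we have

$$|F_{ij}\mp F^k_i|+|\hat Q_i-Q_i|\le C(\Delta+\omega_i).\tag{23}$$

For the low-order terms this follows from (4) and Lemma 3. For the high-order terms it follows from smooth dependence on the data when $\Delta+\omega_i$ is below a fixed threshold, and from boundedness otherwise. It then holds for any weights.

The function $f$ is locally Lipschitz, and by (12),

$$\lambda\Phi^f_{ij}=\lambda F_{D,ij}f(\sigma_i)+M_{j\to i}\,[f(\sigma_i)-f(\sigma_j)].$$

Theorem 1(b) and (23) therefore give

$$|\Phi^f_{ij}\mp f(s_i)F^k_{D,i}|+|f(\sigma_i)-f(s_i)|\le C(\Delta+\omega_i+\varepsilon_\sigma).\tag{24}$$

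Multiply (11) by a smooth test function and (17) by a nonnegative one, and sum by parts. By (23) and (24), the numerical densities, fluxes and sources converge in $L^1$ to their continuum expressions. The limits are the weak form of (1) and

$$\partial_t\big(Df(s)\big)+\partial_k\big(f(s)F^k_D\big)\ge0.$$

The left-hand side equals $\alpha\sqrt\gamma\,\nabla_\mu(\rho f(s)u^\mu)$. ∎

## 5 Conclusions

The hybrid flux of ELH can be given weights that enforce the second law. The resulting scheme is explicit, conserves rest mass and keeps all states physical on any metric, without resetting them to a floor. It satisfies the whole family of entropy inequalities and a local minimum principle, up to a tolerance that does not grow with time. That tolerance can be of order $\Delta$ for the whole family, and of order $\Delta^m$ for the thermodynamic entropy, while the scheme converges at order $m$. Compared with [9], this extends fully discrete entropy control to curved spacetimes and to infinitely many entropies, and adds a global error estimate for the limited scheme.

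The analysis assumes exact arithmetic, a uniform periodic grid, and positive initial density and pressure, however small. Theorem 2 concerns smooth flows on a prescribed metric, so it covers neither stellar surfaces nor the error of a coupled spacetime solver. Theorem 3 identifies limits but does not prove that they exist.

Two practical questions need simulations. One is the size of the oscillations at shocks, which a lower bound on the entropy need not remove. The other is how far the flags spread from a shock when $\varepsilon_\chi$ is very small, and hence the cost of the scheme relative to ELH.

## Appendix A Properties of the low-order step

### A.1 Proof of Lemma 1

Write $|X|^2=-X\cdot X$. For a single parcel and any $q>0$, equation (6) gives $P+qV=Nhu+(q-p)V$. Since $-u\cdot V=N/\rho$,

$$|P+qV|^2=N^2\Big[h^2+\frac{2h}{\rho}(q-p)\Big]+(q-p)^2|V|^2\ \ge\ N^2h(q,s)^2+(q-p)^2|V|^2.\tag{25}$$

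The inequality holds because the bracket is the tangent at $p$ to the concave function $h(\cdot,s)^2$. Thus $P+qV$ is timelike for all $q>0$. It is future-directed at $q=p$, and hence for all $q>0$.

Now let $(N,P,V)$ be the sum, and put $\bar s=\sum_jN_js_j/N$. The reversed triangle inequality for future-directed timelike vectors, followed by convexity in $s$, gives

$$|P+qV|\ge\sum_jN_jh(q,s_j)\ge Nh(q,\bar s).\tag{26}$$

The function $h(q,\cdot)$ is strictly increasing and convex, hence unbounded. There is therefore a unique smooth function $c(q)\ge\bar s$ with

$$Nh(q,c(q))=|P+qV|.\tag{27}$$

We claim that $c(q)\to\infty$ at both ends of $(0,\infty)$.

- As $q\to\infty$, the right-hand side of (27) grows linearly because $V$ is timelike, whereas $h(q,c)=O(\sqrt q)$ for each fixed $c$ by (E2).
- As $q\to0$, (26) gives $|P|\ge Nh_0>0$, so $|P+qV|=|P|+O(q)$. By (E3), $[h(q,\bar s)-h_0]/q\to\infty$, so (26) forces $|P|>Nh_0$. Since $h(q,c)\to h_0$ for each fixed $c$, it follows that $c(q)\to\infty$.

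Hence $c$ attains a minimum at some $q=p$. Put $s=c(p)\ge\bar s$ and $u=(P+pV)/(Nh(p,s))$, which is a future-directed unit vector. Differentiating (27) at the minimum gives $N/\rho=-u\cdot V$. This state satisfies (6) and (7).

Suppose that two states with $p\ne p'$ had the same parcel. Applying (25) to the first with $q=p'$ gives $h(p',s')>h(p',s)$, so $s'>s$. By symmetry $s>s'$, a contradiction. Thus $p=p'$, and $P+pV=Nhu$ then determines $s$ and $u$.

Finally, $(p,s)$ solves $\Xi=\Xi_q=0$, where $\Xi(q,c)=|P+qV|^2-N^2h(q,c)^2$. The Jacobian determinant of this system is $-\Xi_c\Xi_{qq}$. It is nonzero because $\Xi_c<0$ and $\Xi_{qq}\ge2|V|^2>0$. The implicit function theorem gives openness and smoothness. ∎

### A.2 Proof of Lemma 2

By (E1) and (E2), $h_{pp}<0$ and $h=O(\sqrt p)$ as $p\to\infty$, so $h_p\to0$ in that limit. Together with (E3), this shows that $p\mapsto\rho(p,s)$ is a diffeomorphism of $(0,\infty)$.

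Fix $D$ and $s$, and put $z_l=Wv_l$. Then $\rho=D/\sqrt{\gamma(1+z^2)}$, and it remains to solve $hz_l=S_l/D$. The map $z_l\mapsto hz_l$ is radial. Since $dh=hc_s^2\,d\rho/\rho$ at fixed $s$, its Jacobian has the positive eigenvalues $h$, $h$ and $h(1-c_s^2v^2)$. Moreover $hz\ge h_0z\to\infty$ as $z\to\infty$. The map is therefore a diffeomorphism of $\mathbb R^3$, depending smoothly on $D$, $s$ and the metric. Conversely, $s$ is a smooth function of $U$ by Lemma 1. ∎

### A.3 Proof of Lemma 3

For a constant metric, the volumes (8) arriving at $i$ add up to $\sqrt\gamma\,(1,0)$. Substituting (8) into (6) shows that the parcels are the pieces $(1-3\lambda\kappa)U$ and $\frac\lambda2(\kappa U\pm F^k)$ of the update (4), written in frame components and with energy $\tau+D$. The merged state is then that of $U^{\rm LF}_i$. Hence $U^{\rm L}_i=U^{\rm LF}_i$ and $Q^{\rm L}_i=0$.

For a smooth metric, let $\varphi=\tau^{\rm L}_i-\tau^{\rm LF}_i$. By Lemmas 1 and 2, it is a smooth function of $\Delta\ge0$, of $(t^n,x_i)$, and of the seven states. It vanishes at $\Delta=0$ by the preceding paragraph. Thus

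$$\varphi=\Delta\,\varphi_1+O(\Delta^2),$$

with $\varphi_1$ smooth and independent of $\Delta$. The only nonzero component of $Q^{\rm L}_i-Q_i$ is $\varphi/\Delta t$. It therefore suffices to show that $\varphi_1=0$ when the seven states equal a common $Y$.

In that case $s^{\rm L}_i=s$, because (6) is linear in $V$. The data are samples of the smooth field $U(x)$ whose state is $Y$ everywhere. Extend this field by

$$U(t,x)=U(x)+(t-t^n)\,(Q-\partial_kF^k)\big|_{t^n}.$$

The extension satisfies (1) at $t^n$, where $\partial_ks=0$. By (2), $\partial_ts=0$ there as well. Since $U^{\rm LF}_i=U(t^{n+1},x_i)+O(\Delta^2)$, it is admissible for small $\Delta$ and has entropy $s+O(\Delta^2)$. It shares $D$ and $S_l$ with $U^{\rm L}_i$, so Lemma 2 gives $\varphi=O(\Delta^2)$. ∎

## Appendix B Convergence of the unlimited scheme

The argument follows Kreiss's treatment of dissipative schemes [26] and Strang's treatment of nonlinear problems [27].

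### B.1 Symmetriser

Variations about a constant state satisfy

$$u\cdot\partial\,\delta p+\rho hc_s^2\,\partial_\mu\delta u^\mu=0,\qquad\rho h\,u\cdot\partial\,\delta u^\mu+(g^{\mu\nu}+u^\mu u^\nu)\,\partial_\nu\delta p=0,\qquad u\cdot\partial\,\delta s=0,$$

with $u\cdot\delta u=0$. These equations conserve the energy current (cf. [28])

$$J^\mu=u^\mu\Big[\frac{\delta p^2}{\rho hc_s^2}+\rho h\,\delta u\cdot\delta u+\delta s^2\Big]+2\,\delta p\,\delta u^\mu.$$

Because $c_s\le1$, the quadratic form $-J\cdot V$ is nonnegative for future-directed causal $V$, and positive definite for timelike $V$.

Write $J^t=\delta U^{\mathsf T}H\,\delta U$, so that $H$ is smooth and positive definite. Conservation of $J$ means that $HF^k_U$ is the symmetric matrix of $J^k$. By (3), $\kappa J^t\pm J^k\ge0$. The matrices

$$A_k=\kappa^{-1}H^{1/2}F^k_UH^{-1/2}$$

are therefore symmetric with norm at most one. From now on we evaluate them on the exact solution.

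### B.2 Linearised stability

Let $\|\cdot\|$ be the discrete $L^2$ norm with weight $\Delta^3$, and put $\|e\|_n=\|H(t^n)^{1/2}e\|$. Let $\mathcal S$ denote the unlimited step from $t^n$. We show that

$$\|\mathcal S'(w)e\|_{n+1}\le(1+C\Delta)\|e\|_n\qquad\text{whenever }\max|w-U(t^n)|\le\Delta.\tag{28}$$

Write $\simeq$ for equality up to an operator of norm $O(\Delta)$, and put $\nu=\lambda\kappa$. In this subsection $c$ denotes constants depending only on $r$ and $R$.

All stage values are within $O(\Delta)$ of $U(t^n)$, and smooth matrices commute with grid shifts up to $O(\Delta)$. Hence (5) gives

$$H(t^{n+1})^{1/2}\,\mathcal S'(w)\,H(t^n)^{-1/2}\simeq R(\nu A-\nu B),$$

where

$$A=-\tfrac12\sum_k(A_k\bar\delta_k+\bar\delta_kA_k),\qquad B=b\sum_k(\delta_k^r)^{\mathsf T}\delta_k^r.$$

The operator $A$ is skew-symmetric, $\|A\|+\|B\|\le c$, and $A$ commutes with $B$ and $\delta_k$ up to $O(\Delta)$. Since $R'(0)=1$,

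$$R(\nu A-\nu B)\simeq R(\nu A)-\nu B\Pi,$$

where $\Pi$ is a polynomial in $\nu A$ and $\nu B$ with constant term one.

For a grid function $v$, put $\mathcal D=\sum_k\|\delta^r_kv\|^2$. The spectral theorem and (19) give, for small $\nu$,

$$\|R(\nu A)v\|^2\le\|v\|^2+c\nu^{2r}\|A^rv\|^2\le(1+C\Delta)\|v\|^2+c\nu^2\mathcal D.$$

For the second inequality, commute the matrices in $A^r$ to the left and use Parseval's identity. The symbol of $\bar\delta_k$ is bounded in modulus by $c$ times that of $\delta_k$. Every product of $r$ centred differences of $v$ thus has squared norm at most $c\mathcal D$.

Commuting $\delta_k^r$ past $R(\nu A)$ and $\Pi$, both of which are within $c\nu$ of the identity, also gives

$$\langle R(\nu A)v,B\Pi v\rangle\ge b(1-c\nu)\mathcal D-C\Delta\|v\|^2,\qquad\|B\Pi v\|^2\le c\mathcal D+C\Delta\|v\|^2.$$

Combining the three estimates,

$$\|R(\nu A-\nu B)v\|^2\le(1+C\Delta)\|v\|^2-(2b\nu-c\nu^2)\,\mathcal D.$$

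This proves (28) for $\nu\le\nu_0$, with $\nu_0$ depending only on $r$ and $R$.

### B.3 Error estimate

For a smooth admissible field $w$, the defect $[w(t+\Delta t)-\mathcal Sw(t)]/\Delta t$ is smooth in $(t,x,\Delta)$. At $\Delta=0$ it equals the residual of (1). For $w=U$ it is $O(\Delta^m)$, by the orders of the stencil and the time integrator.

Let $\mathcal L$ be the linearisation of (1) about $U$. For $w=U+O(\Delta)$ and $\ell\geq1$, adding $\Delta^\ell U_\ell$ to $w$ changes the defect by $\Delta^\ell\mathcal LU_\ell+O(\Delta^{\ell+1})$. By section B.1, $\mathcal L$ is symmetrisable hyperbolic. We can therefore solve successively for smooth $U_m$ and $U_{m+1}$, with zero initial data, so that

$$w=U+\Delta^mU_m+\Delta^{m+1}U_{m+1}$$

has defect $O(\Delta^{m+2})$.

Let $e^n=U^n-w(t^n)$, so that $e^0=0$. For small $\Delta$, and as long as $\max|e^n|\le\Delta/2$, the mean value theorem and (28) give

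$$\|e^{n+1}\|_{n+1}\le(1+C\Delta)\|e^n\|_n+C\Delta^{m+3}.$$

Gronwall's inequality yields $\|e^{n+1}\|\le C\Delta^{m+2}$, and hence

$$\max|e^{n+1}|\le\Delta^{-3/2}\|e^{n+1}\|\le C\Delta^{m+1/2}.$$

This is below $\Delta/2$ for small $\Delta$, which closes the induction. Since $w-U=O(\Delta^m)$, estimate (20) follows. ∎

## References

1. F. Guercilena, D. Radice, L. Rezzolla, Entropy-limited hydrodynamics: a novel approach to relativistic hydrodynamics, arXiv:1612.06251.
2. J.-L. Guermond, R. Pasquetti, B. Popov, J. Comput. Phys. 230, 4248 (2011).
3. G. Doulis, F. Atteneder, S. Bernuzzi, B. Brügmann, Entropy-limited higher-order central scheme for neutron star merger simulations, arXiv:2202.08839.
4. T. Tariq, S. Bernuzzi, W. Cook, Hybrid constrained-transport entropy-flux-limiter scheme for general-relativistic magnetohydrodynamics, arXiv:2612.00187.
5. K. Wu, Phys. Rev. D 95, 103001 (2017).
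6. H. Cao, M. Peng, K. Wu, Robust discontinuous Galerkin methods maintaining physical constraints for general relativistic hydrodynamics, arXiv:2410.05000.
7. K. Wu, Minimum principle on specific entropy and high-order accurate invariant region preserving numerical methods for relativistic hydrodynamics, arXiv:2102.03801.
8. S. Cui, K. Wu, L. Xu, On local minimum entropy principle of high-order schemes for relativistic Euler equations, arXiv:2503.12465.
9. L. Xu, K. Wu, Fully discrete multi-entropy-stable bound-preserving high-order schemes for relativistic Euler equations, arXiv:2608.09327.
10. Y. Liu, W. Guo, Y. Jiang, Z. Sun, A limiter-based approach to construct high-order fully-discrete entropy stable explicit DG schemes for hyperbolic conservation laws, arXiv:2603.27478.
11. K. Wu, EPO: a unified framework for entropy stability, positivity, and oscillation suppression, arXiv:2604.00301.
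12. Y. Liu, Y. Jiang, M. Zhang, High-order fully discrete entropy-stable DG methods with compact explicit single-step time discretizations, arXiv:2610.30535.
13. Z. Sun, Fully discrete multi-entropy-stable compact Runge–Kutta discontinuous Galerkin methods for hyperbolic conservation laws, arXiv:2610.18837.
14. PACL for compact single-step DG methods, II: fully discrete multi-entropy stability for hyperbolic conservation laws, arXiv:2612.47075.
15. F. Coquel, P. Helluy, J. Schneider, Second-order entropy diminishing scheme for the Euler equations, Int. J. Numer. Meth. Fluids 50, 1029 (2006).
16. Y. Wei, C.-W. Shu, A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws, arXiv:2609.04687.
17. X. Y. Hu, N. A. Adams, C.-W. Shu, J. Comput. Phys. 242, 169 (2013).
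18. J.-L. Guermond, M. Nazarov, B. Popov, I. Tomas, SIAM J. Sci. Comput. 40, A3211 (2018).
19. S. Clain, S. Diot, R. Loubère, J. Comput. Phys. 230, 4028 (2011).
20. C. Berthon, V. Desveaux, An entropy preserving MOOD scheme for the Euler equations, Int. J. Finite Vol. 11 (2014).
21. D. Ryu, J. P. Ostriker, H. Kang, R. Cen, Astrophys. J. 414, 1 (1993).
22. F. Banyuls, J. A. Font, J. M. Ibáñez, J. M. Martí, J. A. Miralles, Astrophys. J. 476, 221 (1997).
23. L. Gavassino, M. Antonelli, B. Haskell, Phys. Rev. Lett. 128, 010606 (2022).
24. X. Zhang, C.-W. Shu, J. Comput. Phys. 229, 3091 (2010).
25. P. Lax, B. Wendroff, Comm. Pure Appl. Math. 13, 217 (1960).
26. H.-O. Kreiss, Comm. Pure Appl. Math. 17, 335 (1964).
27. G. Strang, Numer. Math. 6, 37 (1964).
28. D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids*, European Mathematical Society (2007).
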